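\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[The domain wall six-vertex model at $\Delta=1$]
{An elementary proof of the Bleher--Liechty asymptotics\\
for the domain wall six-vertex model at $\Delta=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bleher and Liechty proved by Riemann--Hilbert analysis that, on the critical line between the
ferroelectric and disordered phases, the partition function of the six-vertex model with domain
wall boundary conditions is $Z_n=Cn^{1/4}G^{\sqrt n}F^{n^2}(1+O(n^{-1/2}))$. We give a short
elementary proof, with the same error term. It starts from the Izergin--Korepin formula and uses
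one integration by parts and one $L^2$ estimate, in which the three-term recurrence is tested
against a geometric sequence.
\end{abstract}

\maketitle

\section{Introduction}

A configuration of the six-vertex model on the $n\times n$ grid is an orientation of the edges
with two arrows entering and two leaving each vertex. Under domain wall boundary conditions the
external arrows point inwards at the top and bottom, and outwards on the left and right. The six
vertex types form three pairs under reversal of arrows. The two pairs in which the arrows pass
straight through the vertex have weights $a$ and $b$, and the third pair has weight $c$. The
partition function $Z_n$ is the sum over all configurations of the product of the vertex weights.

We work on the critical line $b=a+c$, where $\Delta=(a^2+b^2-c^2)/(2ab)=1$, and normalize
\[
a=\frac{\alpha-1}2,\qquad b=\frac{\alpha+1}2=a+1,\qquad c=1,\qquad \alpha>1 .
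\]

\begin{theorem}[Bleher and Liechty \cite{BL}]\label{main}
For each $\alpha>1$ there is a constant $C>0$ such that, as $n\to\infty$,
\[
Z_n=C\,n^{1/4}\,G^{\sqrt n}\,F^{n^2}\bigl(1+O(n^{-1/2})\bigr),\qquad
F=\frac{\alpha+1}{2},\quad
G=\exp\Bigl[-\zeta(\tfrac32)\sqrt{\tfrac{\alpha-1}{2\pi}}\Bigr].
\]
The error term is uniform for $\alpha$ in compact subsets of $(1,\infty)$.
\end{theorem}

\subsection*{Previous work}
The proof in \cite{BL} expresses $Z_n$ through the norms of certain orthogonal polynomials,
following Zinn-Justin \cite{ZJ}. It then expands the endpoint, the density and the Lagrange
multiplier of an $n$-dependent equilibrium measure, and inserts them in Vanlessen's
Riemann--Hilbert analysis of Laguerre-type weights \cite{V}, which uses Airy and Bessel
parametrices. That analysis has to be modified, because the Bessel parametrix is available only
in a shrinking disc, on whose boundary the jump is not close to the identity. See \cite{BLs} for
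a survey. Bleher and Bothner \cite{BB} later evaluated $C$, using a double scaling version of the
same analysis and the Toda equation. I know of no proof of Theorem~\ref{main} by another method.
The more recent asymptotic results for ratios of partition functions in \cite{GL,LZ} concern
$\Delta\ne1$.

\subsection*{What is new}
The contribution of this paper is the proof. It gives Theorem~\ref{main} in full, and also the
main technical result of \cite{BL}, which is \eqref{norms} below. As in \cite{BL}, the constant
$C$ is not evaluated. The proof uses no Riemann--Hilbert problem, no equilibrium measure, and no
known asymptotics of orthogonal polynomials, determinants or special functions. It quotes only the
Izergin--Korepin formula, from which \cite{BL} also starts, and textbook identities for orthogonal
polynomials.

The plan is as follows. Integration by parts gives the recurrence coefficients up to a remainder
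$\delta_k$ (Section~\ref{s:freud}). A single estimate, applied twice, shows that
$\delta_k=O(k^{-1/2})$. A quadratic identity then gives $\delta_{k-1}+2\delta_k+\delta_{k+1}$ up
to $O(k^{-3/2})$ with no further analysis (Section~\ref{s:rem}). This average is all that is needed
to sum the logarithms of the recurrence coefficients (Section~\ref{s:sum}).

The integration by parts is Freud's \cite{F}. The idea of analysing Freud's equation for a
non-polynomial potential by comparison with a constant-coefficient recurrence comes from work on
matrix models by Albeverio, Pastur and Shcherbina \cite{APS,Sh}. The identities in
Lemma~\ref{l:id} are standard in the theory of Jacobi operators \cite{T}. We prove what we need of
these.

\subsection*{Notation}
We put $\beta=\zeta(\frac32)\sqrt{a/\pi}$, so that $G=e^{-\beta}$ and $F=a+1$. Constants implied by
$O(\cdot)$ depend only on $a$, and they stay bounded when $a$ ranges over a compact subset of
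$(0,\infty)$.

\section{Reduction to orthogonal polynomials}

For a positive weight $\omega$ on $(0,\infty)$ with finite moments, let
$D_n[\omega]=\det\bigl(\int_0^\infty y^{j+k}\omega(y)\,dy\bigr)_{j,k=0}^{n-1}$. Let $P_k$ be the
monic orthogonal polynomials for $\omega$, and let $h_k=\int P_k^2\,\omega$. Heine's formulas
\cite[\S2.2]{Sz} give
\begin{equation}\label{heine}
\begin{gathered}
D_n[\omega]=\prod_{k<n}h_k
=\frac1{n!}\int_{(0,\infty)^n}\prod_{j<k}(y_j-y_k)^2\prod_j\omega(y_j)\,dy_j,\\
D_n[(y+a)\omega]=|P_n(-a)|\,D_n[\omega].
\end{gathered}
\end{equation}
In particular, $D_n[\omega]$ is increasing in $\omega$. The Laguerre weights $e^{-y}$ and $ye^{-y}$
have $h_k=k!^2$ and $h_k=k!\,(k+1)!$ respectively \cite[\S5.1]{Sz}. From now on $P_k$ and $h_k$
refer to the weight
\[
w(y)=e^{-y}\bigl(1-e^{-y/a}\bigr),\qquad\text{and we set}\qquad H_k=h_k/k!^2 .
\]

The Izergin--Korepin formula \cite{I,ICK} states that the partition function with weights
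$\sinh(t-\gamma)$, $\sinh(t+\gamma)$, $\sinh2\gamma$, where $0<\gamma<t$, is
\[
\frac{[\sinh(t-\gamma)\sinh(t+\gamma)]^{n^2}}{\prod_{k<n}k!^2}\,
\det\Bigl(\frac{d^{j+k}}{dt^{j+k}}\,
\frac{\sinh 2\gamma}{\sinh(t-\gamma)\sinh(t+\gamma)}\Bigr)_{j,k=0}^{n-1}.
\]
Put $\gamma=\varepsilon/2$ and $t=\varepsilon(a+\frac12)$, divide by $\varepsilon^{n^2}$, and let
$\varepsilon\to0$. This gives
\[
Z_n=\frac{[a(a+1)]^{n^2}}{\prod_{k<n}k!^2}\det\bigl(\phi^{(j+k)}(a)\bigr)_{j,k=0}^{n-1},
\qquad \phi(a)=\frac1a-\frac1{a+1}.
\]
Since $\phi^{(m)}(a)=(-1)^ma^{-m-1}\int_0^\infty y^mw(y)\,dy$, the determinant equals
$a^{-n^2}D_n[w]$. Hence
\begin{equation}\label{Z}
Z_n=(a+1)^{n^2}\prod_{k<n}H_k .
\end{equation}
We shall prove that
\begin{equation}\label{norms}
\log H_n=-\frac{\beta}{2\sqrt n}+\frac1{4n}+O(n^{-3/2}).
\end{equation}
Summing \eqref{norms} gives
$\sum_{k<n}\log H_k=-\beta\sqrt n+\frac14\log n+\text{const}+O(n^{-1/2})$, which by \eqref{Z} is
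Theorem~\ref{main}.

\section{Freud's equation}\label{s:freud}

Let $W(x)=|x|\,w(x^2)$. This is an even $C^1$ weight on $\R$. Write $\|\cdot\|$ for the norm of
$L^2(\R,W\,dx)$, and let $p_k$ be the orthonormal polynomials, with leading coefficients
$\kappa_k>0$. Then $p_k$ has the parity of $k$, and
\begin{equation}\label{rec}
xp_k=c_{k+1}p_{k+1}+c_kp_{k-1},\qquad c_0=0,\quad c_k=\kappa_{k-1}/\kappa_k\quad(k\ge1).
\end{equation}
The substitution $y=x^2$ shows that
\begin{equation}\label{sym}
p_{2n}(x)=P_n(x^2)/\sqrt{h_n},\qquad\text{and so}\qquad h_n/h_{n-1}=c_{2n-1}^2c_{2n}^2 .
\end{equation}
The logarithmic derivative of $W$ is
\[
\frac{W'(x)}{W(x)}=-2x+\frac3x+2\psi(x),\qquad\text{where}\quad
\psi(x)=\frac{g(x)-1}{x},\quad g(x)=\frac{x^2/a}{e^{x^2/a}-1}.
\]
The function $g$ is smooth and bounded on $\R$, with $g(0)=1$, so $\psi$ is bounded on $\R$.

For $k\ge1$ we expand the identity $\int(p_kp_{k-1}W)'\,dx=0$. By orthogonality,
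\[
\int (p_kp_{k-1})'\,W=\frac k{c_k},\qquad
\int xp_kp_{k-1}W=c_k,\qquad
\int\frac{p_kp_{k-1}}{x}\,W=\frac{\one_{k\text{ odd}}}{c_k}.
\]
(In the last integral, divide the odd one of the two polynomials by $x$.) Therefore
\begin{equation}\label{freud}
2c_k^2=\begin{cases}k+2+\delta_k,&k\text{ odd},\\ k-1+\delta_k,&k\text{ even},\end{cases}
\qquad\text{where}\quad \delta_k=1+2c_k\int\psi\,p_kp_{k-1}W .
\end{equation}
By Cauchy--Schwarz, $|2c_k^2-k|\le3+2c_k\sup|\psi|$. Dividing by $2(c_k+\sqrt{k/2})$, we obtain
\begin{equation}\label{apriori}
c_k=\sqrt{k/2}+O(1).
\end{equation}

\section{The remainder}\label{s:rem}

This section proves the following estimates.

\begin{proposition}\label{p:delta}
As $k\to\infty$,
\[
\delta_k=O(k^{-1/2})\qquad\text{and}\qquad
\delta_{k-1}+2\delta_k+\delta_{k+1}=\beta\sqrt{2/k}+O(k^{-3/2}).
\]
\end{proposition}

For $z\notin\R$ define
\[
R_{jk}(z)=\int\frac{p_j(x)p_k(x)}{z-x}\,W(x)\,dx,\qquad
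u_k=R_{kk},\qquad v_k=1+2c_kR_{k-1,k}.
\]
Let $\eta=\sqrt a$, and let $\ell$ be the line $\R+i\eta$, oriented from left to right. The poles
of $g$ satisfy $|\Im z|\ge\sqrt{\pi a}$. So $g$ is holomorphic on the closed strip
$|\Im z|\le\eta$, and it decays there faster than any power of $|z|$. If $\Gamma$ is the
positively oriented boundary of this strip, the residue theorem gives
\[
1=\frac1{2\pi i}\int_\Gamma\frac{g(z)}z\,dz,\qquad
\psi(x)=\frac1{2\pi i}\int_\Gamma\frac{g(z)}{z}\,\frac{dz}{z-x}\quad(x\in\R).
\]
Insert these in the definition of $\delta_k$. By Fubini's theorem and symmetry under complex
conjugation,
\begin{equation}\label{contour}
\delta_k=\frac1{2\pi i}\int_\Gamma\frac{g(z)}{z}\,v_k(z)\,dz
=-\frac1\pi\,\Im\int_\ell\frac{g(z)}{z}\,v_k(z)\,dz .
\end{equation}
Thus it suffices to estimate $v_k$ on $\ell$, and we may lose any fixed power of $|z|$ in doing so.

\begin{lemma}\label{l:id}
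For $k\ge1$ we have $\;v_k+v_{k+1}=2zu_k\;$ and $\;4c_k^2\,u_ku_{k-1}=v_k^2-1$.
\end{lemma}

\begin{proof}
By \eqref{rec},
\[
1=\int(z-x)p_k\cdot\frac{p_k}{z-x}\,W=zu_k-c_{k+1}R_{k,k+1}-c_kR_{k-1,k}.
\]
This is the first identity. For the second, put $q_k(z)=\int p_k(x)W(x)\,dx/(z-x)$. Then
\[
p_j(z)q_k(z)-R_{jk}(z)=\int\frac{p_j(z)-p_j(x)}{z-x}\,p_k(x)W(x)\,dx
=\begin{cases}0,&j\le k,\\ 1/c_j,&j=k+1,\end{cases}
\]
because the difference quotient is a polynomial in $x$ with leading term $\kappa_jx^{j-1}$ (or is
zero, if $j=0$). Hence
$u_ku_{k-1}=(p_{k-1}q_k)(p_kq_{k-1})=R_{k-1,k}\,(R_{k-1,k}+1/c_k)$, as required.
\end{proof}

The next lemma is the main estimate of the paper.

\begin{lemma}\label{l:est}
Let $\theta\in\{0,\frac12\}$, and suppose that $c_j=\sqrt{j/2}+O((j+1)^{-\theta})$ for $j\ge0$.
Then, uniformly in $k\ge2$ and $z\in\ell$,
\[
i\sqrt{2k}\;u_k(z)=1+O(|z|^4k^{-\theta}),\qquad v_k(z)=O(|z|^4k^{-\theta}).
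\]
\end{lemma}

\begin{proof}
Fix $k\ge1$ and $z\in\ell$, and note that $|z|\ge\eta$. Put
\[
L=\sqrt{2k},\qquad \rho=-ie^{iz/L},\qquad f_j=\rho^{|j-k|},\qquad t_j=|j-k|/L
\qquad(j\in\mathbb Z).
\]
Then $|f_j|=e^{-\eta t_j}$ and $f_{j\pm1}=O(|f_j|)$. We first show that $(f_j)$ nearly solves the
recurrence with a source at $j=k$. That is, we bound
\[
r_j=zf_j-c_jf_{j-1}-c_{j+1}f_{j+1}-iL\,\one_{j=k}\qquad(j\ge0).
\]
The estimate $e^\xi=1+\xi+O(|\xi|^2)$ holds uniformly on the strip $|\Re\xi|\le\eta$. So
$\rho^{\pm1}=\mp i+z/L+O(|z|^2/L^2)$ for all $z\in\ell$, and therefore
\[
\tfrac L2\,(f_{j-1}+f_{j+1})=zf_j-iL\,\one_{j=k}+O(|z|^2|f_j|/L).
\]
Let $s_j=\sqrt{j/k}$. By hypothesis, both $c_j$ and $c_{j+1}$ equal $s_jL/2+O((j+1)^{-\theta})$.
Since $s_k=1$, the source terms cancel, and
\[
r_j=O\Bigl(|z|^2|f_j|\,\bigl[\,|1-s_j|+s_j/L+(j+1)^{-\theta}\bigr]\Bigr).
\]
Each term in the square bracket is $O(k^{-\theta}(1+t_j))$. For the first two, this follows from
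$|1-s_j|\le|1-s_j^2|=2t_j/L$. For the third, it is clear when $j\ge k/2$, while for $j<k/2$ we have
$t_j\ge\sqrt{k/8}$. Thus
\[
r_j=O\bigl(|z|^2k^{-\theta}(1+t_j)\,e^{-\eta t_j}\bigr).
\]
Set $f=\sum_{j\ge0}f_jp_j$ and $r=\sum_{j\ge0}r_jp_j$. As
$\sum_j(1+t_j)^2e^{-2\eta t_j}=O(L)$, we have
\[
\|f\|=O(k^{1/4}),\qquad \|r\|=O(|z|^2k^{1/4-\theta}).
\]

The series $\sum f_j\,xp_j$ converges absolutely in $L^2(W)$, because $\|xp_j\|=O(\sqrt{j+1})$.
So we may apply \eqref{rec} term by term, and we get $(z-x)f=iLp_k+r$. Equivalently,
\begin{equation}\label{key}
iL\,\frac{p_k}{z-x}=f-\frac{r}{z-x}.
\end{equation}
We use \eqref{key} twice. First, taking norms and using $|z-x|\ge\eta$ gives
\[
\Bigl\|\frac{p_k}{z-x}\Bigr\|=O(|z|^2k^{-1/4})\qquad\text{for every }k\ge1 .
\]
Second, for $k\ge2$ and $m\in\{k-1,k\}$, integrating \eqref{key} against $p_mW$ gives
\[
|iL\,R_{mk}-f_m|\le\|r\|\,\Bigl\|\frac{p_m}{z-x}\Bigr\|=O(|z|^4k^{-\theta}).
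\]
The case $m=k$ is the first claim, since $f_k=1$. The case $m=k-1$ gives the second, since
$f_{k-1}=-i+O(|z|^2/L)$ and $2c_k=L\,(1+O(k^{-1/2}))$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:delta}]
By \eqref{apriori}, Lemma~\ref{l:est} applies with $\theta=0$, and \eqref{contour} gives
$\delta_k=O(1)$. Then \eqref{freud} gives $c_k=\sqrt{k/2}+O(k^{-1/2})$. So Lemma~\ref{l:est}
applies with $\theta=\frac12$, and \eqref{contour} gives $\delta_k=O(k^{-1/2})$.

Now let $z\in\ell$ and $k\ge3$, and put $A=2ic_ku_k$ and $B=2ic_ku_{k-1}$. By Lemma~\ref{l:est},
each of $A-1$, $B-1$ and $v_k$ is $O(|z|^4k^{-1/2})$. By Lemma~\ref{l:id}, $AB=1-v_k^2$. Hence the
first-order errors cancel in the sum:
\[
A+B=2-v_k^2-(A-1)(B-1)=2+O(|z|^8k^{-1}).
\]
The first identity of Lemma~\ref{l:id} now gives
\[
\frac{v_{k-1}+2v_k+v_{k+1}}{z}=2(u_{k-1}+u_k)=\frac{A+B}{ic_k}
=-2i\sqrt{2/k}+O(|z|^8k^{-3/2}).
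\]
Insert this in \eqref{contour}. The proposition follows, because
\[
\int_\ell g(z)\,dz=\int_\R g(x)\,dx=\sum_{m\ge1}\int_\R\frac{x^2}a\,e^{-mx^2/a}\,dx
=\frac{\sqrt{\pi a}}2\,\zeta(\tfrac32)=\frac{\pi\beta}2 . \qedhere
\]
\end{proof}

\section{Proof of \eqref{norms}}\label{s:sum}

By \eqref{sym} and \eqref{freud},
\[
\frac{H_n}{H_{n-1}}=\Bigl(1+\frac{1+\delta_{2n-1}}{2n}\Bigr)\Bigl(1-\frac{1-\delta_{2n}}{2n}\Bigr).
\]
(Without the $\delta$'s this is the factor $1-1/(4n^2)$ of Wallis's product, which is the source of
the exponent $\frac14$.) Take logarithms and apply the two parts of Proposition~\ref{p:delta} in
turn, the second with $k=2n$:
\begin{align*}
\log\frac{H_n}{H_{n-1}}
&=\frac{\delta_{2n-1}+\delta_{2n}}{2n}-\frac1{4n^2}+O(n^{-5/2})\\
&=\frac{\beta}{4n^{3/2}}+\frac{\delta_{2n-1}-\delta_{2n+1}}{4n}-\frac1{4n^2}+O(n^{-5/2}).
\end{align*}
It follows that the sequence
\[
E_n=\log H_n+\frac\beta{2\sqrt n}-\frac1{4n}+\frac{\delta_{2n+1}}{4n}
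\]
satisfies $E_n-E_{n-1}=O(n^{-5/2})$. So $E_n=\lambda+O(n^{-3/2})$ for some $\lambda\in\R$. Since
$\delta_{2n+1}/n=O(n^{-3/2})$, we get
\begin{equation}\label{almost}
\log H_n=\lambda-\frac\beta{2\sqrt n}+\frac1{4n}+O(n^{-3/2}).
\end{equation}

It remains to show that $\lambda=0$, and a crude comparison is enough. Clearly $w(y)\le e^{-y}$.
Also $ye^{-y}\le(y+a)w(y)$, because $e^{y/a}\ge1+y/a$. By \eqref{heine}, it follows that
$D_n[w]\le D_n[e^{-y}]$ and $D_n[ye^{-y}]\le|P_n(-a)|\,D_n[w]$. Dividing by $\prod_{k<n}k!^2$ and
using \eqref{sym}, we obtain
\begin{equation}\label{sandwich}
1\ \ge\ \prod_{k<n}H_k\ \ge\ \frac{n!}{|P_n(-a)|}=\frac1{\sqrt{H_n}\,|p_{2n}(i\eta)|}.
\end{equation}
By \eqref{rec},
\[
|p_{k+1}(i\eta)|\le\frac{\eta+c_k}{c_{k+1}}\,\max\bigl\{|p_k(i\eta)|,\,|p_{k-1}(i\eta)|\bigr\},
\]
and the prefactor tends to $1$ by \eqref{apriori}. Hence $|p_{2n}(i\eta)|\le e^{o(n)}$. Since $H_n$
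is bounded by \eqref{almost}, the inequalities \eqref{sandwich} show that
$\frac1n\sum_{k<n}\log H_k\to0$. By \eqref{almost} this limit is $\lambda$. So $\lambda=0$, which
proves \eqref{norms} and Theorem~\ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{APS} S.~Albeverio, L.~Pastur and M.~Shcherbina,
\emph{On the $1/n$ expansion for some unitary invariant ensembles of random matrices},
Comm. Math. Phys. \textbf{224} (2001), 271--305.

\bibitem{BB} P.~Bleher and T.~Bothner,
\emph{Calculation of the constant factor in the six-vertex model},
Ann. Inst. Henri Poincar\'e D \textbf{1} (2014), 363--427; arXiv:1306.3510.

\bibitem{BL} P.~Bleher and K.~Liechty,
\emph{Exact solution of the six-vertex model with domain wall boundary conditions. Critical line
between ferroelectric and disordered phases},
J. Stat. Phys. \textbf{134} (2009), 463--485; arXiv:0802.0690.

\bibitem{BLs} P.~Bleher and K.~Liechty,
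\emph{Riemann--Hilbert approach to the six-vertex model},
MSRI Publications \textbf{65} (2014); arXiv:1205.2101.

\bibitem{F} G.~Freud,
\emph{On the coefficients in the recursion formulae of orthogonal polynomials},
Proc. Roy. Irish Acad. Sect. A \textbf{76} (1976), 1--6.

\bibitem{GL} V.~Gorin and K.~Liechty,
\emph{Boundary statistics for the six-vertex model with DWBC}, arXiv:2310.12735.

\bibitem{I} A.~G.~Izergin,
\emph{Partition function of the six-vertex model in a finite volume},
Sov. Phys. Dokl. \textbf{32} (1987), 878--879.

\bibitem{ICK} A.~G.~Izergin, D.~A.~Coker and V.~E.~Korepin,
\emph{Determinant formula for the six-vertex model},
J. Phys. A \textbf{25} (1992), 4315--4334.

\bibitem{LZ} Y.~Liao and J.~Zhang,
\emph{Arctic edge fluctuations of the domain-wall six-vertex model}, arXiv:2612.09921.

\bibitem{Sh} M.~Shcherbina,
\emph{Double scaling limit for matrix models with non analytic potentials},
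arXiv:cond-mat/0511161.

\bibitem{Sz} G.~Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc., 1975.

\bibitem{T} G.~Teschl, \emph{Jacobi Operators and Completely Integrable Nonlinear Lattices},
Amer. Math. Soc., 2000.

\bibitem{V} M.~Vanlessen,
\emph{Strong asymptotics of Laguerre-type orthogonal polynomials and applications in random
matrix theory}, Constr. Approx. \textbf{25} (2007), 125--175.

\bibitem{ZJ} P.~Zinn-Justin,
\emph{Six-vertex model with domain wall boundary conditions and one-matrix model},
Phys. Rev. E \textbf{62} (2000), 3411--3418.

\end{thebibliography}

\end{document}
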